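\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\td}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dK}{\mathsf{d}_\infty}
\newcommand{\gd}{\mathsf{g}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Local limit theorem for random determinants]{Smooth test functions for martingales and the local limit theorem for random determinants}
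\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the law of the determinant of an $n\times n$ matrix with independent standardized entries, beyond the log-normal approximation. After normalization, its absolute value is close in law to that of a Gaussian determinant of a different size, $e^{\kappa/2}n$, where $\kappa$ is the fourth cumulant of the entries. Under a fourth moment assumption, this gives the exact rate of convergence in the logarithmic law, and a local limit theorem. For subgaussian i.i.d.\ entries, random signs included, the error is $n^{-1}$ up to logarithms, and the approximation holds down to exponentially small scales. The asymptotics of all positive absolute moments of the determinant are obtained with the same accuracy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This article concerns the fine distribution of random determinants. Let $A_n=(\xi_{k,i})_{1\le k,i\le n}$ have independent real entries satisfying
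\begin{equation}
\label{e:hyp}
\E[\xi_{k,i}]=0,\qquad \E[\xi_{k,i}^2]=1,\qquad \E[\xi_{k,i}^4]\le K,
\end{equation}
and let $G_m$ be an $m\times m$ matrix of independent standard Gaussians. We put
$$
D_n=\frac{(\det A_n)^2}{n!},\qquad \ov D_m=\frac{(\det G_m)^2}{m!}.
$$
The \emph{logarithmic law} says that $\log D_n$ is approximately Gaussian, with mean $-\log n$ and variance $2\log n$. We will see that a far more accurate approximation is obtained by making the entries Gaussian and \emph{changing the size of the matrix}. Let
$$
\kappa=\frac1{n^2}\sum_{k,i}\left(\E[\xi_{k,i}^4]-3\right),\qquad m=\lceil e^{\kappa/2}n\rceil,\qquad
\tau_n=\max_{k,i}\E\left[\xi_{k,i}^4\,\1_{\xi_{k,i}^4>n^{1/3}}\right].
$$
For a matrix of random signs, $\kappa=-2$ and $m=\lceil n/e\rceil$. Below, $\dK$ is the Kolmogorov distance, $\Phi$ the standard Gaussian distribution function, $\gamma$ Euler's constant, and $\log 0=-\infty$.

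\begin{thm}
\label{t:four}
Assume \eqref{e:hyp}. There exists $C$, depending only on $K$, such that for every $n\ge2$,
$$
\dK(D_n,\ov D_m)\le C\left(\frac{\log n}{n^{1/6}}+\frac{\tau_n}{\sqrt{\log n}}\right).
$$
\end{thm}

\begin{cor}
\label{c:be}
Assume \eqref{e:hyp}, and let
$$
L_n=\log\frac{(\det A_n)^2}{(n-1)!},\qquad b=\frac{\kappa+\gamma+\log(4\pi)-1}{2}.
$$
Uniformly in $x\in\R$,
\begin{equation}
\label{e:be}
\P\left[\frac{L_n}{\sqrt{2\log n}}\le x\right]=\Phi(x)+\frac{b\,\Phi'(x)}{\sqrt{2\log n}}+O\left(\frac{\tau_n}{\sqrt{\log n}}+\frac1{\log n}\right).
\end{equation}
If the entries are i.i.d.\ with a fixed law, then $\dK(L_n/\sqrt{2\log n},\Phi)\sim b/\sqrt{4\pi\log n}$, and for each $h>0$, uniformly in $y\in\R$,
\begin{equation}
\label{e:llt}
\P\big[y\le L_n\le y+h\big]=\frac{h}{\sqrt{4\pi\log n}}\left(e^{-y^2/(4\log n)}+o(1)\right).
\end{equation}
\end{cor}

Since $\kappa\ge-2$ and $\gamma+\log(4\pi)-1=2.108\ldots$, the constant $b$ is always positive. The rate in the logarithmic law is thus exactly $(\log n)^{-1/2}$, for every law with a finite fourth moment.

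We call a random variable $\xi$ \emph{subgaussian} if $\E[e^{c\xi^2}]<\infty$ for some $c>0$. The next two theorems require no smoothness of the law of the entries.

\begin{thm}
\label{t:local}
Let the entries be i.i.d.\ with a fixed subgaussian law of mean $0$ and variance $1$. There exists $c>0$, and for each $\sigma\ge0$ there exists $C$, such that for every $n\ge3$ and every interval $I\subset\R$,
\begin{equation}
\label{e:local}
\left|\P[\log D_n\in I]-\P[\log\ov D_m\in I]\right|
\le C\,\frac{(\log n)^C}{n}\;n^{\sigma(\sigma-1)}\int_Ie^{-\sigma y}\dd y+Ce^{-cn}.
\end{equation}
Moreover, $\dK(D_n,\ov D_m)\le C(\log n)^C/n$.
\end{thm}

\begin{thm}
\label{t:mom}
Under the assumptions of Theorem~\ref{t:local}, for each real $p>0$ there exists $C$ such that
$$
\frac{\E\,|\det A_n|^p}{\E\,|\det G_n|^p}=e^{\kappa p(p-2)/8}\left(1+O\left(\frac{(\log n)^C}{n}\right)\right).
$$
In particular, for a matrix of independent uniform signs,
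$$
\E\,|\det A_n|\sim\left(\frac{2e}{\pi n}\right)^{1/4}\sqrt{n!}.
$$
\end{thm}

\begin{rem}
In the bulk, the density of $\log\ov D_m$ is of order $(\log n)^{-1/2}$ (Lemma~\ref{l:normal}). With $\sigma=0$, \eqref{e:local} is therefore an asymptotic formula there for intervals as short as $e^{-cn/2}$. Positive $\sigma$ give access to large deviations. For $\alpha>-1$, one has $\P[\ov D_m\ge n^\alpha]=n^{-(1+\alpha)^2/4+o(1)}$ by \eqref{e:prod} and the G\"artner--Ellis theorem, and the choice $\sigma=(1+\alpha)/2$ yields
$$
\P[D_n\ge n^\alpha]=\P[\ov D_m\ge n^\alpha]\left(1+O(n^{-1+o(1)})\right).
$$
\end{rem}

\begin{rem}
The power of $n$ in Theorem~\ref{t:mom} is optimal. For symmetric entries, it is shown in \cite{nrr} that
$$
\E\,(\det A_n)^4=\frac{(n!)^2}{2}\sum_{j=0}^n\frac{(n-j+1)(n-j+2)}{j!}\,\kappa^j,
$$
so for $p=4$ the ratio equals $e^\kappa(1-2\kappa/n+O(n^{-2}))$. We have not tried to optimize the logarithmic factors.
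\end{rem}

\subsection{Context}
The earliest work on random determinants dealt with even moments, which can be computed combinatorially. The second and fourth moments are treated in \cite{nrr,turan}, and the sixth was found only recently \cite{blp}. Factors depending on the fourth cumulant are visible in these formulas, and in the correlation functions of characteristic polynomials \cite{afa}. For Gaussian entries, the determinant is a product of independent variables. This makes its law explicit \cite{goodman}, and leads to local limit theorems and precise deviations \cite{dhr}.

For general entries, the logarithmic law goes back to Girko \cite{girko}. Nguyen and Vu \cite{nv} proved it for independent entries with stretched exponential tails, in the quantitative form
\begin{equation}
\label{e:nv}
\dK\left(L_n/\sqrt{2\log n},\Phi\right)\le(\log n)^{-1/3+o(1)}.
\end{equation}
Bao, Pan and Zhou \cite{bpz} then obtained the convergence under \eqref{e:hyp}, without a rate. Wigner matrices are considered in \cite{tv,bm}.

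This leaves open the true rate in \eqref{e:nv}. It also leaves open the law of $|\det A_n|$ at the scale of constant factors, which \eqref{e:nv} is too coarse to detect. To our knowledge, neither question had been answered for general entries, or even for random signs. Corollary~\ref{c:be} answers both under a fourth moment assumption, and Theorem~\ref{t:local} replaces logarithmic errors by polynomial ones.

Characteristic polynomials of i.i.d.\ matrices are also studied as random fields, by dynamical methods, in work of Cipolloni and Landon; see \cite{cl}. In view of this line of research and of \cite{afa}, we do not claim the appearance of $\kappa$ in the moments as a new phenomenon. The point of Theorem~\ref{t:mom} is that it covers all $p>0$ and discrete laws, with a nearly optimal error.

\subsection{Our approach}
Following Girko, we reveal the rows one at a time, and write $D_n$ as a product of factors $1+Y_k$, where the $Y_k$ are martingale differences. The bound \eqref{e:nv} comes from a martingale central limit theorem stated in Kolmogorov distance, and such theorems lose a power of the quantities they involve.

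We borrow the way around this loss from Mourrat's work on the random conductance model \cite{mourrat}. It consists of three ideas.
\begin{enumerate}
\item If a martingale is tested only against smooth functions, then the deviation of its predictable quadratic variation from a constant enters the error \emph{linearly}, and only through its $L^1$ norm.
\item Multidimensional information can be recovered from one-dimensional projections by Fourier analysis.
\item Local statements follow from smooth ones once the averaged law is known to be regular.
\end{enumerate}
We use these ideas rather than the theorems of \cite{mourrat}, since our reference law is not Gaussian.

The test functions here are the powers $x\mapsto x^s$. The predictable quadratic variation of $\sum Y_k$ turns out to be $\sum_{k\le n}2/k+\kappa$, up to $O(n^{-1/2})$ in $L^1$. This is the value for a Gaussian matrix of size $e^{\kappa/2}n$, which explains the definition of $m$. To reach the accuracy $1/n$, we project each row on a uniformly chosen direction orthogonal to the previous rows. This reduces each step to a one-dimensional Edgeworth expansion. Regularity is supplied by the last row. Once this row has been made Gaussian, the density of $\log D_n$ is the expectation of a smooth test function, so the passage to local estimates costs no power of $n$.

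Several other ingredients have precedents. The last rows are replaced by Gaussian ones in \cite{nv}, and normal vectors are shown to be delocalized in \cite{nvnormal}. The accuracy $1/n$ for sums with random weights is the phenomenon studied in \cite{ks}. High frequencies are controlled with the structure theorem of Rudelson and Vershynin \cite{rv}, which is our reason for assuming subgaussian tails. A Gaussian replacement at exponentially small scales appears in \cite{sss}, in connection with the least singular value.

\subsection{Organization of the paper}
Section~\ref{s:gauss} collects facts on the Gaussian determinant. The martingale is introduced in section~\ref{s:mart}, where its quadratic variation is estimated. Theorem~\ref{t:four} and Corollary~\ref{c:be} are proved in section~\ref{s:four}. Section~\ref{s:sub} gives a sharper analysis of one row in the subgaussian case. From it we deduce Theorem~\ref{t:mom} in section~\ref{s:mom}, and Theorem~\ref{t:local} in section~\ref{s:local}.

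\section{The Gaussian determinant}
\label{s:gauss}

Throughout, $s=\sigma+iu$ with $\sigma\ge0$ fixed and $u\in\R$, and we agree that $0^s=0$, even for $s=0$. We write
$$
\ell=\log n,\qquad w(u)=\frac{u^2}{1+|u|}.
$$
The constants $c,C>0$ may change from line to line. They depend on $\sigma$ and $K$, and from section~\ref{s:sub} on, on the law of the entries. We may and do assume that $n$ is large.

Let $\chi_j^2$ be independent chi-square variables with $j$ degrees of freedom. By the base times height formula, $\ov D_m$ has the law of $\prod_{j\le m}\chi_j^2/j$. Let
$$
\mu_j(s)=\E\left[(\chi_j^2/j)^s\right]=\left(\frac2j\right)^s\frac{\Gamma(j/2+s)}{\Gamma(j/2)}.
$$
A Taylor expansion of $\log\Gamma$ at $j/2$ gives
\begin{equation}
\label{e:stirling}
\log\mu_j(s)=\frac{s(s-1)}j+O\left(\frac{(1+|u|)^3}{j^2}\right).
\end{equation}
Hence, uniformly in $0\le k\le n$,
\begin{equation}
\label{e:prod}
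\Lambda_k:=\prod_{k<j\le n}\mu_j(\sigma)\asymp\left(\frac{n}{k+1}\right)^{\sigma(\sigma-1)}.
\end{equation}
The effect of the fourth cumulants of row $k$ will be described by the factor $\beta_k$, where
$$
\kappa_{k,i}=\E[\xi_{k,i}^4]-3,\qquad\kappa_k=\frac1n\sum_i\kappa_{k,i},\qquad\beta_k(s)=1+\frac{\kappa_k\,s(s-1)}{2n}.
$$
We have $|\beta_k(s)|\le B(s):=1+K|s(s-1)|/n$. The first lemma shows that the decay of the $\mu_j$ beats the growth of these factors.

\begin{lem}
\label{l:decay}
For $2\le k\le n$,
$$
B(s)^k\prod_{j=2}^k\frac{|\mu_j(s)|}{\mu_j(\sigma)}\le C\,k^{-cw(u)}.
$$
Without the factor $B(s)^k$, this holds for all $k\ge2$.
\end{lem}

\begin{proof}
With $z=j/2+\sigma$, we have
$$
\frac{|\mu_j(s)|}{\mu_j(\sigma)}=\frac{|\Gamma(z+iu)|}{\Gamma(z)}=\prod_{l\ge0}\left(1+\frac{u^2}{(z+l)^2}\right)^{-1/2}\le\exp\left(-\frac{cu^2}{j+|u|}\right),
$$
as one sees by keeping only the factors with $l\le z+|u|$. The product in the statement is thus at most $e^{-c\Sigma}$, where
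$$
\Sigma=\sum_{j=2}^k\frac{u^2}{j+|u|}\ge w(u)\sum_{j=2}^k\frac1j\ge c\,w(u)\log k.
$$
Let $t=|u|/\sqrt n$. Since $j+|u|\le(j+\sqrt n)(1+t)$, and since the average of a decreasing sequence over $\{2,\dots,k\}$ decreases with $k$,
$$
\Sigma\ge w(t)\sum_{j=2}^k\frac n{j+\sqrt n}\ge c\,w(t)\,k\ell\qquad(k\le n).
$$
On the other hand, $\log B(s)\le C/n+Cw(t)$. So $B(s)^k\le Ce^{C\Sigma/\ell}$, and this is absorbed by $e^{-c\Sigma/2}$.
\end{proof}

The second lemma converts the factors $\beta_k$ into a change of size.

\begin{lem}
\label{l:size}
For every integer $0\le a\le n^{1/3}$,
$$
\left|\prod_{a<k\le n}\beta_k(s)\prod_{j\le n}\mu_j(s)-\prod_{j\le m}\mu_j(s)\right|\le C\,\frac{1+a}n\,(1+|u|)^4\,n^{\sigma(\sigma-1)-cw(u)}.
$$
\end{lem}

\begin{proof}
By Lemma~\ref{l:decay} and \eqref{e:prod}, each of the two terms has modulus at most $Cn^{\sigma(\sigma-1)-cw(u)}$. If $|u|>\ell$, we gain a factor $1/n$ by halving $c$. If $|u|\le\ell$, then
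$$
\sum_{a<k\le n}\log\beta_k(s)=\frac\kappa2\,s(s-1)+O\left(\frac{(1+a)(1+|u|)^4}n\right).
$$
By \eqref{e:stirling} and $\log(m/n)=\kappa/2+O(1/n)$, the difference $\sum_{j\le m}\log\mu_j(s)-\sum_{j\le n}\log\mu_j(s)$ has the same expansion. The ratio of the two terms is therefore $1+O((1+a)(1+|u|)^4/n)$.
\end{proof}

The last lemma is classical.

\begin{lem}
\label{l:normal}
The variable $\log\ov D_m$ has variance $2\log m+O(1)$ and mean
$$
-\log m-\tfrac12\big(\gamma+\log(4\pi)-1\big)+O(1/m).
$$
Its Kolmogorov distance to the Gaussian law with the same mean and variance is $O((\log m)^{-3/2})$. Its density at $y-\log m$ is $(4\pi\log m)^{-1/2}(e^{-y^2/(4\log m)}+o(1))$, uniformly in $y$.
\end{lem}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$. The variable $\log(\chi_j^2/j)$ has mean $\psi(j/2)-\log(j/2)=-1/j+O(j^{-2})$, variance $\psi'(j/2)=2/j+O(j^{-2})$, and fourth central moment $O(j^{-2})$. The variance and the Kolmogorov bound follow, the latter from the Berry--Esseen theorem. The mean is $-\log m$ plus a constant plus $O(1/m)$, and we identify the constant along $m=2N$. By the duplication formula,
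\begin{align*}
\E\log(\det G_m)^2&=2\sum_{i=1}^N\psi(2i-1)=m\psi(m-1)-m+2-\sum_{i=1}^{N-1}\frac1{2i-1}\\
&=m\log m-m+\tfrac12\big(1-\gamma-\log(2m)\big)+o(1),
\end{align*}
and we subtract $\log m!$. The statement on the density follows from the central limit theorem by Fourier inversion, with Lemma~\ref{l:decay} providing the domination.
\end{proof}

\section{The martingale of distances}
\label{s:mart}

Let $x_k=(\xi_{k,i})_{1\le i\le n}$. We reveal the rows in the order $x_n,x_{n-1},\dots,x_1$. Let $\F_k$ be the $\sigma$-algebra generated by $(x_j)_{j>k}$, and write $\E_k$, $\P_k$ for conditioning on $\F_k$.

We define orthogonal projections $\Pi_k$ recursively, starting from $\Pi_n=\mathrm{Id}$. To get $\Pi_{k-1}$, we remove from the range of $\Pi_k$ the direction of $\Pi_kx_k$. If this vector vanishes, we remove instead the direction of the first non-zero column of $\Pi_k$. Thus $\Pi_k$ is $\F_k$-measurable, has rank $k$, and its range is orthogonal to $x_j$ for $j>k$. Let
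$$
Q_k=|\Pi_kx_k|^2,\qquad Y_k=\frac{Q_k}k-1,\qquad W_k=\prod_{j>k}(1+Y_j).
$$
Then $\E_k[Y_k]=0$, $W_n=1$, and $W_0=D_n$ by the base times height formula. (If some $Q_k$ vanishes, both sides are zero.)

Let $p_{k,i}\in[0,1]$ be the diagonal entries of $\Pi_k$. They sum to $k$, so that
\begin{equation}
\label{e:defv}
v_k:=\frac1{k^2}\sum_ip_{k,i}^2=\frac1n+\frac1{k^2}\sum_i\left(p_{k,i}-\frac kn\right)^2\qquad\text{and}\qquad v_k\le\frac1k.
\end{equation}
For symmetric $\F_k$-measurable matrices $S,S'$, the conditional covariance of $\la x_k,Sx_k\ra$ and $\la x_k,S'x_k\ra$ is
\begin{equation}
\label{e:cov}
2\tr(SS')+\sum_i\kappa_{k,i}S_{ii}S'_{ii}.
\end{equation}
The increments of the predictable quadratic variation are therefore
$$
V_k:=\E_k[Y_k^2]=\frac2k+\frac1{k^2}\sum_i\kappa_{k,i}\,p_{k,i}^2.
$$

We first bound the size of the jumps. Let $h(y)=\min(|y|^3,y^2)$.

\begin{lem}
\label{l:jumps}
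For every $k$, $\P_k[Y_k<-1/2]\le Ck^{-2}$. For $k>n^{1/3}$,
$$
\E_k[h(Y_k)]\le C\big(k^{-3/2}+\tau_nv_k\big).
$$
\end{lem}

\begin{proof}
Let $a_i=p_{k,i}/k$, so that $0\le a_i\le1/k$, $\sum a_i=1$ and $\sum a_i^2=v_k$. We split $Y_k=Y'+Y''$, with
$$
Y'=\sum_ia_i(\xi_{k,i}^2-1),\qquad Y''=\frac2k\sum_j\xi_{k,j}\sum_{i<j}(\Pi_k)_{ij}\,\xi_{k,i}.
$$
By the inequalities of Burkholder and Minkowski, martingale differences satisfy $\|\sum d_j\|_4^2\le C\sum\|d_j\|_4^2$. Applying this to both sums in $Y''$ and using $\sum_{i,j}(\Pi_k)_{ij}^2=k$, we get $\E_k[(Y'')^4]\le Ck^{-2}$. From $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get $\E_k[e^{-\lambda Y'}]\le e^{K\lambda^2v_k/2}$ for $\lambda\ge0$. Hence $\P_k[Y'<-1/4]\le e^{-ck}$, and the first claim follows.

Next write $Y'=Y'_1+Y'_2$, by splitting each $\xi_{k,i}^2-1$ according to whether $\xi_{k,i}^4\le k$ or not, and centring both parts. Rosenthal's inequality gives
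$$
\E_k|Y'_1|^3\le C\Big(v_k^{3/2}+\sqrt k\sum_ia_i^3\Big)\le Ck^{-3/2},
$$
while $\E_k[(Y'_2)^2]\le\tau_nv_k$ for $k>n^{1/3}$. Finally, $h(Y_k)\le27(|Y''|^3+|Y'_1|^3+|Y'_2|^2)$.
\end{proof}

Here is the $L^1$ estimate on the quadratic variation.

\begin{prop}
\label{p:qv}
For $1\le k\le n$,
$$
\E[v_k]\le\frac Cn\qquad\text{and}\qquad\E\left|V_k-\frac2k-\frac{\kappa_k}n\right|\le\frac C{n\sqrt k}.
$$
\end{prop}

\begin{proof}
Fix $i$, and let $k\ge2$. Let $\mathbf f$ be the $i$-th column of $\Pi_k$, normalized to have length one. If $p_{k,i}=0$, we normalize the first non-zero column instead. Put $X_k=\la x_k,\mathbf f\ra^2\le Q_k$ and $\alpha_k=X_k/Q_k$, with $\alpha_k=0$ if $Q_k=0$. By construction,
\begin{equation}
\label{e:recp}
p_{k-1,i}\le(1-\alpha_k)\,p_{k,i},\qquad\text{with equality if }Q_k>0.
\end{equation}
By convexity of $q\mapsto1/q$, we have $\alpha_k\ge X_k(2k-Q_k)/k^2$. By \eqref{e:cov}, the conditional variance of $X_k$ and its conditional covariance with $Q_k$ are bounded. Together with $\E_k[X_k]=1$ and Lemma~\ref{l:jumps}, this gives
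$$
\E_k[\alpha_k]\ge\frac1k-\frac C{k^2},\qquad\E_k[\alpha_k^2]\le\frac{4\,\E_k[X_k^2]}{k^2}+\P_k[Q_k<k/2]\le\frac C{k^2}.
$$
Consequently, $\E_k[p_{k-1,i}^2]\le(1-1/k)^2(1+C/k^2)\,p_{k,i}^2$. Iterating from $p_{n,i}=1$, we find
$$
\E[p_{k,i}^2]\le\frac{k^2}{n^2}\left(1+\frac Ck\right)\qquad(1\le k\le n).
$$
This proves the first claim. By \eqref{e:defv}, it also shows that $\E\sum_i(p_{k,i}-k/n)^2\le Ck/n$. The Cauchy--Schwarz inequality then gives $\E\sum_i|p_{k,i}^2-k^2/n^2|\le Ck^{3/2}/n$, which implies the second claim.
\end{proof}

We finally introduce the one-dimensional projections. Given $\F_k$, let $\omega=\omega^{(k)}$ be uniform on the unit sphere of the range of $\Pi_k$, independently of $x_k$, and let
$$
Z_k=\la x_k,\omega\ra.
$$
Let $\vartheta_k$ be the first coordinate of an independent uniform point of the unit sphere of $\R^k$. Given $\F_k$, the variable $Z_k$ has the law of $\sqrt{Q_k}\,\vartheta_k$. Moreover, $\chi_k^2\vartheta_k^2$ has the law of $\chi_1^2$. It follows that, given $\F_k$,
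\begin{equation}
\label{e:swap}
Q_k\,\chi_1^2\overset{\text{law}}=Z_k^2\,\chi_k^2,\qquad\text{and so}\qquad\E_k[(1+Y_k)^s]=\frac{\mu_k(s)}{\mu_1(s)}\,\E_k|Z_k|^{2s}.
\end{equation}
Since $\omega_i$ has the conditional law of $\sqrt{p_{k,i}}\,\vartheta_k$, we also have
\begin{equation}
\label{e:s4}
\E_k\sum_i\omega_i^4=\frac{3k}{k+2}\,v_k.
\end{equation}

\section{The rate in the logarithmic law}
\label{s:four}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Let $a=\lfloor n^{1/3}\rfloor$ and $D'=W_a\ov D_a$, where the Gaussian determinants are independent of $A_n$ and $\ov D_0=1$. There are three steps.

\medskip

\noindent\emph{Step 1.} We first make the last $a$ rows Gaussian. Let $U_k=\prod_{j=2}^k\chi_j^2/j$. By \eqref{e:swap}, $W_{k-1}\ov D_{k-1}$ has the law of $W_kU_kZ_k^2$ (for $k=1$ this is immediate), while $W_k\ov D_k$ has the law of $W_kU_k\chi_1^2$. We condition on $\F_k$, $\omega$ and $U_k$, and apply the Berry--Esseen theorem to $Z_k$. By \eqref{e:s4} and Proposition~\ref{p:qv},
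$$
\dK(W_{k-1}\ov D_{k-1},W_k\ov D_k)\le C\,\E\sum_i|\omega_i|^3\le C\Big(\E\sum_i\omega_i^4\Big)^{1/2}\le\frac C{\sqrt n}.
$$
Summing over $k\le a$, we obtain
\begin{equation}
\label{e:hybrid}
\dK(D_n,D')\le Cn^{-1/6}.
\end{equation}

\medskip

\noindent\emph{Step 2.} We now test $D'$ against $x\mapsto x^s$, with $s=iu$. For $y\ge-1$,
\begin{equation}
\label{e:taylor}
\left|(1+y)^s-1-sy-\frac{s(s-1)}2y^2\right|\le C(1+|u|)^2\left(|u|\,h(y)+\1_{y<-1/2}\right).
\end{equation}
This is Taylor's formula if $|y|\le1/2$. It follows from $|(1+y)^s-1|\le|u|y$ if $y>1/2$, and it is trivial if $y<-1/2$.

Applied to $y=\chi_k^2/k-1$, it gives $|\mu_k(s)-1|\le C(1+|u|)^2/k$ and $\mu_k(s)=1+s(s-1)/k+O((1+|u|)^3k^{-3/2})$. Hence
$$
\beta_k(s)\mu_k(s)=1+\frac{s(s-1)}2\left(\frac2k+\frac{\kappa_k}n\right)+O\left((1+|u|)^4k^{-3/2}\right).
$$
We then apply \eqref{e:taylor} to $y=Y_k$. The linear term has conditional mean zero, and the quadratic term produces $V_k$. Letting $r_k=\E_k[(1+Y_k)^s]-\beta_k(s)\mu_k(s)$, we deduce from Lemma~\ref{l:jumps} and Proposition~\ref{p:qv} that
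\begin{equation}
\label{e:rk}
\E|r_k|\le C(1+|u|)^4\left(k^{-3/2}+\frac{|u|\,\tau_n}n\right)\qquad(k>a).
\end{equation}
Iterating the identity $\E[W_{k-1}^s]=\beta_k\mu_k\E[W_k^s]+\E[W_k^sr_k]$ leads to
$$
\E[(D')^s]=\prod_{a<k\le n}\beta_k\prod_{j\le n}\mu_j+\sum_{a<k\le n}\Big(\prod_{a<j<k}\beta_j\Big)\Big(\prod_{j<k}\mu_j\Big)\E[W_k^sr_k].
$$
We have $|W_k^s|\le1$, and by Lemma~\ref{l:decay} the coefficient of $\E[W_k^sr_k]$ has modulus at most $Cn^{-cw(u)}$. With \eqref{e:rk} and Lemma~\ref{l:size}, we arrive at
\begin{equation}
\label{e:char}
\left|\E[(D')^{iu}]-\E[\ov D_m^{\,iu}]\right|\le C(1+|u|)^4\,n^{-cw(u)}\left(n^{-1/6}+|u|\,\tau_n\right).
\end{equation}

\medskip

\noindent\emph{Step 3.} If $I\subset[-n,n]$ is an interval, the Fourier transform of $\1_I$ is bounded by $2\min(n,1/|u|)$. Moreover, $\int(1+|u|)^4n^{-cw(u)}\dd u\le C/\sqrt\ell$. Fourier inversion and \eqref{e:char} thus give
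$$
\left|\P[\log D'\in I]-\P[\log\ov D_m\in I]\right|\le\Delta:=C\left(\ell\,n^{-1/6}+\tau_n/\sqrt\ell\right).
$$
By Chebyshev's inequality, $\P[|\log\ov D_m|>n]\le1/n$. Taking $I=[-n,n]$, we infer that $\P[|\log D'|>n]\le\Delta+1/n$. Therefore $\dK(D',\ov D_m)\le C\Delta$, and \eqref{e:hybrid} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:be}]
We have $L_n=\log D_n+\log n$. By Lemma~\ref{l:normal}, the variable $\log\ov D_m+\log n$ is within Kolmogorov distance $O(\ell^{-3/2})$ of a Gaussian with mean $-b+O(1/n)$ and variance $2\ell+O(1)$. Theorem~\ref{t:four} and a Taylor expansion of $\Phi$ give \eqref{e:be}. For a fixed law, $\tau_n$ tends to $0$, so the error in Theorem~\ref{t:four} is $o(\ell^{-1/2})$. The remaining claims follow from \eqref{e:be} and from the last statement of Lemma~\ref{l:normal}.
\end{proof}

\section{One subgaussian row}
\label{s:sub}

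From now on, the entries are i.i.d.\ copies of a subgaussian variable $\xi$ with characteristic function $\phi$. We write $\beta$ for the common value of the $\beta_k$, and let powers of $\ell$ absorb constants. The variables $\la x_k,\mathbf f\ra$ are subgaussian uniformly over unit vectors $\mathbf f$. The Hanson--Wright inequality \cite{rvhw} reads
\begin{equation}
\label{e:hw}
\P_k\big[|Q_k-k|>t\big]\le2\exp\left(-c\min(t^2/k,t)\right).
\end{equation}

\begin{prop}
\label{p:diag}
With probability at least $1-e^{-c\ell^2}$, one has for all $k$ and $i$
\begin{equation}
\label{e:diag}
\left|p_{k,i}-\frac kn\right|\le\frac{\ell^7\sqrt k}n.
\end{equation}
\end{prop}

\begin{proof}
Let $k_0=\lceil\ell^6\rceil$. Fix $i$, and let $X_j$, $\alpha_j$ be as in the proof of Proposition~\ref{p:qv}. We have $\E_j[e^{\lambda(1-X_j)}]\le e^{C\lambda^2}$ for $|\lambda|\le c$. The martingale $M_k=\sum_{j>k}(1-X_j)/j$ therefore satisfies $\E[e^{\lambda M_k}]\le e^{C\lambda^2/k}$ for $|\lambda|\le ck$. Combining this with \eqref{e:hw}, we see that outside an event of probability $Cne^{-c\ell^2}$,
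$$
|M_k|\le\ell/\sqrt k,\qquad X_k\le\ell^2,\qquad|Q_k-k|\le\ell\sqrt k\qquad(k_0\le k\le n).
$$
When these bounds hold, $\alpha_j=X_j/j+O(\ell^3j^{-3/2})$ for $j>k_0$, and \eqref{e:recp} gives
$$
\log\frac{p_{j-1,i}}{j-1}-\log\frac{p_{j,i}}j=\frac{1-X_j}j+O(\ell^3j^{-3/2}).
$$
Summing over $j>k$ yields $\log(np_{k,i}/k)=O(\ell^3/\sqrt k)$, and hence \eqref{e:diag} for $k\ge k_0$. For $k<k_0$, it suffices to note that $0\le p_{k,i}\le p_{k_0,i}\le C\ell^6/n$. A union bound over $i$ finishes the proof.
\end{proof}

We will use the following result, which is \cite[Theorem~4.3]{rv} with the definition of the least common denominator written out.

\begin{thm}[\cite{rv}]
\label{t:rv}
There exists $c>0$, depending only on the law of $\xi$, such that the following holds. Let $1\le k<cn$, and let $H\subset\R^n$ be spanned by $n-k$ independent vectors whose coordinates are i.i.d.\ copies of $\xi$. With probability at least $1-e^{-cn}$, every $\theta\in H^\perp$ with $|\theta|<c\sqrt n\,e^{cn/k}$ satisfies
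$$
\dist(\theta,\Z^n)\ge c\min(|\theta|,\sqrt n).
$$
\end{thm}

Let $F_k(r)=\E_k[e^{irZ_k}]=\E_k\prod_i\phi(r\omega_i)$. This function is real, since $\omega$ and $-\omega$ have the same conditional law.

\begin{lem}
\label{l:lcd}
There exists $c_0>0$ such that, for each $k\le\sqrt n$, the event
$$
\LL_k=\left\{|F_k(r)|\le e^{-c_0\min(r^2,n)}\text{ for all }|r|\le e^{c_0n/k}\right\}
$$
has probability at least $1-e^{-cn}$.
\end{lem}

\begin{proof}
The argument is the usual one from \cite{rv}. Let $\xi^*$ be the difference of two independent copies of $\xi$. Since $\E[(\xi^*)^2]=2$, there exists $R$ with $\P[1\le|\xi^*|\le R]>0$. We have $|\phi(t)|\le\exp(-(1-|\phi(t)|^2)/2)$ and $1-|\phi(t)|^2=\E[1-\cos(t\xi^*)]$. As $1-\cos(2\pi y)\ge8\dist(y,\Z)^2$, we obtain for any fixed $\theta\in\R^n$
$$
\prod_i|\phi(\theta_i)|\le\exp\left(-4\,\E\left[\dist\left(\frac{\xi^*\theta}{2\pi},\Z^n\right)^2\1_{1\le|\xi^*|\le R}\right]\right).
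$$
We take $\theta=r\omega$, and apply Theorem~\ref{t:rv} to the span of $(x_j)_{j>k}$.
\end{proof}

Let $\G_k\in\F_k$ be the event that \eqref{e:diag} holds for this $k$ and all $i$, and that $\LL_k$ holds if $k\le\sqrt n$. Then
\begin{equation}
\label{e:good}
\P[\G_k^c]\le e^{-c\ell^2}.
\end{equation}

\begin{prop}
\label{p:edge}
On $\G_k$, we have
\begin{equation}
\label{e:edge}
\left|F_k(r)-e^{-r^2/2}\left(1+\frac{\kappa r^4}{8n}\right)\right|\le\frac{\ell^C}{kn}\qquad(|r|\le\ell),
\end{equation}
and $|F_k(r)|\le Cn^{-20}$ for $\ell\le|r|\le n^{11}$.
\end{prop}

\begin{proof}
\emph{Step 1.} We begin with the sums $S_j=\sum_i\omega_i^j$. By \eqref{e:defv} and \eqref{e:diag}, $0\le v_k-1/n\le\ell^{14}/(kn)$, so \eqref{e:s4} gives
\begin{equation}
\label{e:S4}
\E_k[S_4]=\frac3n+O\left(\frac{\ell^{14}}{kn}\right).
\end{equation}
If $\mathcal N$ is a standard Gaussian vector, then $\Pi_k\mathcal N$ has the law of $\chi_k\omega$. By Wick's formula,
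$$
k(k+2)(k+4)\,\E_k[S_3^2]=\sum_{i,j}\left(9p_{k,i}(\Pi_k)_{ij}\,p_{k,j}+6(\Pi_k)_{ij}^3\right)\le15\sum_ip_{k,i}^2.
$$
For the inequality we used that $\Pi_k$ is a contraction, that $|(\Pi_k)_{ij}|\le(p_{k,i}+p_{k,j})/2$, and that $\sum_j(\Pi_k)_{ij}^2=p_{k,i}$. Hence
\begin{equation}
\label{e:S3}
\E_k[S_3^2]\le\frac{15v_k}k\le\frac{\ell^C}{kn}.
\end{equation}
Finally, $\P[|\vartheta_k|>t/\sqrt k]\le2e^{-t^2/2}$ and $p_{k,i}\le2\ell^7k/n$. Outside an event of conditional probability $2ne^{-\ell^2/2}$, we thus have
\begin{equation}
\label{e:deloc}
\max_i|\omega_i|\le\ell^5/\sqrt n.
\end{equation}

\medskip

\noindent\emph{Step 2.} Near the origin,
$$
\log\phi(t)=-\frac{t^2}2+ic_3t^3+\frac\kappa{24}t^4+ic_5t^5+O(t^6)
$$
for some real $c_3,c_5$. Under \eqref{e:deloc}, we have $|S_j|\le\ell^Cn^{1-j/2}$ for $3\le j\le6$. For $|r|\le\ell$, the imaginary part of $\sum_i\log\phi(r\omega_i)$ affects the real part of its exponential only at second order, so
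$$
\operatorname{Re}\prod_i\phi(r\omega_i)=e^{-r^2/2}\left(1+\frac{\kappa r^4}{24}S_4\right)+O\left(\ell^C(S_3^2+n^{-2})\right).
$$
When \eqref{e:deloc} fails, both sides are $O(1)$. Taking expectations and using \eqref{e:S4} and \eqref{e:S3}, we get \eqref{e:edge}.

\medskip

\noindent\emph{Step 3.} For $k\le\sqrt n$, the second claim follows from the definition of $\LL_k$, so let $k>\sqrt n$. If $\ell\le|r|\le n^{1/4}$, then \eqref{e:deloc} implies $\prod_i|\phi(r\omega_i)|\le e^{-r^2/4}$, which suffices. For larger $|r|$, we use that $Z_k$ has the law of $\sqrt{Q_k}\,\vartheta_k$. The density of $\sqrt k\,\vartheta_k$ is proportional to $(1-y^2/k)_+^{(k-3)/2}$. Its derivative of order $80$ is bounded by $C(1+|y|)^{80}e^{-y^2/4}$, uniformly for large $k$. Its Fourier transform at $t$ is therefore $O(|t|^{-80})$, and
$$
|F_k(r)|\le C|r|^{-80}+\P_k[Q_k<k/2].
$$
By \eqref{e:hw}, this is at most $Cn^{-20}$ when $|r|\ge n^{1/4}$.
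\end{proof}

\begin{prop}
\label{p:mellin}
On $\G_k$, we have
$$
\left|\E_k|Z_k|^{2s}-\beta(s)\mu_1(s)\right|\le(1+|u|)\,\frac{\ell^C}{kn}.
$$
\end{prop}

\begin{proof}
Let $g$ be an independent standard Gaussian, with density $\gd$. Let $f$ be the conditional density of $\td Z=Z_k+n^{-10}g$, and let
$$
f_0(z)=\gd(z)\left(1+\frac\kappa{8n}(z^4-6z^2+3)\right).
$$
The Fourier transform of $f_0$ is $e^{-r^2/2}(1+\kappa r^4/(8n))$, and that of $f$ is $F_k(r)\exp(-n^{-20}r^2/2)$. Proposition~\ref{p:edge} and Fourier inversion give $\|f-f_0\|_\infty\le\ell^C/(kn)$. We use this bound for $|z|\le\ell$, and the subgaussian tails of $\td Z$ and $f_0$ for $|z|>\ell$, to get
$$
\left|\E_k|\td Z|^{2s}-\int|z|^{2s}f_0(z)\dd z\right|\le\frac{\ell^C}{kn}.
$$
Since $\mu_1(s+1)=(2s+1)\mu_1(s)$ and $(2s+1)(2s+3)-6(2s+1)+3=4s(s-1)$, the integral equals $\beta(s)\mu_1(s)$.

It remains to remove the noise. On the event $\{|\td Z|\ge2n^{-4},\ |g|\le n\}$, the mean value theorem gives
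$$
\left||Z_k|^{2s}-|\td Z|^{2s}\right|\le C|s|\,n^{-5}(1+|\td Z|)^{2\sigma}.
$$
As $f$ is bounded, the complementary event has conditional probability $O(n^{-4})$. By the Cauchy--Schwarz inequality, it contributes $O(n^{-2})$.
\end{proof}

\section{Moments}
\label{s:mom}

By \eqref{e:swap}, we have for $1\le k\le n$
\begin{equation}
\label{e:rec}
\E[W_{k-1}^s]=\beta(s)\mu_k(s)\,\E[W_k^s]+\frac{\mu_k(s)}{\mu_1(s)}\,R_k(s),
\end{equation}
where $R_k(s)=\E\big[W_k^s\,(\E_k|Z_k|^{2s}-\beta(s)\mu_1(s))\big]$.

\begin{prop}
\label{p:mom}
Uniformly in $0\le k\le n$,
\begin{equation}
\label{e:Wk}
\E[W_k^\sigma]=\Lambda_k\left(\beta(\sigma)^{n-k}+O(\ell^C/n)\right).
\end{equation}
For $1\le k\le n$, one also has
\begin{equation}
\label{e:Rk}
\E[W_k^\sigma\1_{\G_k^c}]\le\frac{C\Lambda_k}{n^2}\qquad\text{and}\qquad|R_k(s)|\le(1+|u|)^2\,\frac{\ell^C}{kn}\,\Lambda_k.
\end{equation}
\end{prop}

\begin{proof}
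By \eqref{e:hw}, $\E_k|Y_k|^j\le C_jk^{-j/2}$ for each $j$. Since $\E_k[Y_k]=0$, the binomial formula gives $\E_k[(1+Y_k)^q]\le1+C_q/k$ for each positive integer $q$. Hence $\E[W_k^{2\sigma}]\le n^C$. The first bound in \eqref{e:Rk} now follows from the Cauchy--Schwarz inequality, \eqref{e:good} and \eqref{e:prod}.

We use Proposition~\ref{p:mellin} on $\G_k$, and the trivial bound $C(1+|u|)^2$ on its complement, to obtain
\begin{equation}
\label{e:Rk0}
|R_k(s)|\le(1+|u|)^2\left(\frac{\ell^C}{kn}\,\E[W_k^\sigma]+\frac{C\Lambda_k}{n^2}\right).
\end{equation}
Take $u=0$, and let $y_k=\E[W_k^\sigma]/\Lambda_k$. Then $y_n=1$, and \eqref{e:rec} becomes
$$
y_{k-1}=\left(\beta(\sigma)+O\left(\frac{\ell^C}{kn}\right)\right)y_k+O(n^{-2}).
$$
Since $\beta(\sigma)=1+O(1/n)$ and $\sum_k1/k\le2\ell$, iteration proves \eqref{e:Wk}. In particular the $y_k$ are bounded, and \eqref{e:Rk0} gives the second bound in \eqref{e:Rk}.
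\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mom}]
Apply \eqref{e:Wk} with $k=0$ and $\sigma=p/2$. We have $W_0=D_n$, $\Lambda_0=\E[\ov D_n^{\,\sigma}]$ and $\beta(\sigma)^n=e^{\kappa p(p-2)/8}+O(1/n)$. For the last statement, take $p=1$ and $\kappa=-2$, and use
$$
\E|\det G_n|=\frac{2^{n/2}}{\sqrt\pi}\,\Gamma\left(\frac{n+1}2\right)\sim\left(\frac2{\pi n}\right)^{1/4}\sqrt{n!}.\qedhere
$$
\end{proof}

\section{The local limit theorem}
\label{s:local}

Let $\rho(y)=e^{y/2}\gd(e^{y/2})$ be the density of $\log\chi_1^2$, and let
$$
\mathsf p(y)=\E[\rho(y-\log W_1)],
$$
with $\rho(+\infty)=0$. We denote the density of $\log\ov D_m$ by $\ov{\mathsf p}$.

\begin{proof}[Proof of Theorem~\ref{t:local}]
The first two steps compare the law of $\log D_n$ with $\mathsf p$, the third compares $\mathsf p$ with $\ov{\mathsf p}$, and the fourth treats the Kolmogorov distance.

\medskip

\noindent\emph{Step 1.} We show that the last row produces a regular law. Let $\eta=e^{-c_0n/4}$, and let $f$ be the density, given $\F_1$, of $\td Z=Z_1+\eta g$, where $g$ is an independent standard Gaussian. This density is even. On $\LL_1$,
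$$
\int(1+|r|)\,|F_1(r)|\,e^{-\eta^2r^2/2}\dd r\le C+C\eta^{-2}e^{-c_0n}\le C,
$$
so $f$ is bounded and Lipschitz, with constants independent of $n$. Being also non-negative, it satisfies $f(z)^2\le C\,\P_1[|\td Z-z|\le C]$. The subgaussian tail of $\td Z$ then gives $f(z)\le Ce^{-cz^2}$.

On $\G_1\subset\LL_1$, we apply Fourier inversion, using \eqref{e:edge} for $|r|\le\ell$ and the definition of $\LL_1$ for $|r|>\ell$. This gives $\|f-\gd\|_\infty\le\ell^C/n$. We use this bound for $|z|\le\ell$, and the Gaussian bound on $f$ otherwise. Altogether, on $\LL_1$,
\begin{equation}
\label{e:dens}
|f(z)-\gd(z)|\le C\left(\frac{\ell^C}n+\1_{\G_1^c}\right)(1+|z|)^{-2\sigma-1}.
\end{equation}
Moreover, since $f$ is bounded, the conditional laws of $Z_1$ and $\td Z$ are within Kolmogorov distance $C\sqrt\eta+\P[|g|>\eta^{-1/2}]\le C\sqrt\eta$.

\medskip

\noindent\emph{Step 2.} We have $D_n=W_1Z_1^2$. Given $\F_1$, and if $W_1>0$, the event $\{\log D_n\in I\}$ says that $Z_1$ lies in a union of two intervals. On $\LL_1$, replacing $Z_1$ by $\td Z$ thus changes its probability by $O(\sqrt\eta)$. The density of $\log\td Z^2$ is $e^{y/2}f(e^{y/2})$, and $z(1+z)^{-2\sigma-1}\le z^{-2\sigma}$ for $z>0$. By \eqref{e:dens}, we get on $\LL_1$
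\begin{multline*}
\left|\P_1[\log D_n\in I]-\int_I\rho(y-\log W_1)\dd y\right|\\
\le C\sqrt\eta+C\left(\frac{\ell^C}n+\1_{\G_1^c}\right)W_1^\sigma\int_Ie^{-\sigma y}\dd y.
\end{multline*}
The left side vanishes if $W_1=0$, and it is always at most $1$. We take expectations, and use Lemma~\ref{l:lcd}, Proposition~\ref{p:mom} and \eqref{e:prod}, to find
\begin{equation}
\label{e:step2}
\left|\P[\log D_n\in I]-\int_I\mathsf p(y)\dd y\right|\le\frac{\ell^C}n\,n^{\sigma(\sigma-1)}\int_Ie^{-\sigma y}\dd y+Ce^{-cn},
\end{equation}
where $c$ does not depend on $\sigma$.

\medskip

\noindent\emph{Step 3.} Since $\int e^{sy}\rho(y)\dd y=\mu_1(s)$ is integrable in $u$, Fourier inversion gives
\begin{equation}
\label{e:inv}
\mathsf p(y)-\ov{\mathsf p}(y)=\frac1{2\pi}\int e^{-sy}\Big(\mu_1(s)\,\E[W_1^s]-\prod_{j\le m}\mu_j(s)\Big)\dd u.
\end{equation}
Iterating \eqref{e:rec} for $k=2,\dots,n$, we obtain
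$$
\mu_1(s)\,\E[W_1^s]=\beta(s)^{n-1}\prod_{j\le n}\mu_j(s)+\sum_{k=2}^n\beta(s)^{k-2}\Big(\prod_{j=2}^k\mu_j(s)\Big)R_k(s).
$$
Note that the denominator $\mu_1(s)$ of \eqref{e:rec} has cancelled. By Lemma~\ref{l:decay} and \eqref{e:Rk}, the term of index $k$ in the sum has modulus at most
$$
(1+|u|)^2\;2^{-cw(u)}\;\frac{\ell^C}{kn}\;\Lambda_1.
$$
The first term is compared with $\prod_{j\le m}\mu_j(s)$ by Lemma~\ref{l:size}, with $a=1$. Summing over $k$ and integrating in \eqref{e:inv}, we arrive at
$$
|\mathsf p(y)-\ov{\mathsf p}(y)|\le\frac{\ell^C}n\,n^{\sigma(\sigma-1)}\,e^{-\sigma y}.
$$
Together with \eqref{e:step2}, this proves \eqref{e:local}.

\medskip

\noindent\emph{Step 4.} The moments $\mu_j(\pm1/4)$ are finite and equal to $1+O(1/j)$. Hence $\E[\ov D_m^{\,\pm1/4}]\le n^C$, and $\P[|\log\ov D_m|>\ell^2]\le1/n$. We apply \eqref{e:local} with $\sigma=0$ to the subintervals of $[-\ell^2,\ell^2]$. The whole interval shows that $\P[|\log D_n|>\ell^2]\le\ell^C/n$, and the others then give $\dK(D_n,\ov D_m)\le\ell^C/n$.
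\end{proof}

\end{document}
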